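# Marginally localized phonons change the exponent of variable-range hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature lifetime $\tau$ of a localized electron coupled to one-dimensional phonons whose localization length diverges as $\omega^{-\alpha}$. We work to lowest order in the polaron hopping and to all orders in the phonon coupling. In this setting phonon localization was previously found to alter only the prefactor of Mott's law. We prove that it alters the exponential. For a generic coupling and a typical thermal configuration of phonons, the Mott temperature doubles at $\alpha=2$, and for $\alpha<3/2$ the hopping exponent $1/2$ becomes $1-\alpha/3$. We also find a sharp threshold in the low-frequency coupling, beyond which no multiphonon process is resonant. The coupling studied earlier lies exactly at this threshold, and the thermally averaged bath then gives $\ln\tau\asymp T^{-3/2}$. Each law follows from matching upper and lower bounds.

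---

Many-body localization [1] requires isolation from a heat bath. In a solid the phonons provide such a bath, and localized electrons move by variable-range hopping (VRH). In one dimension, a hop over a distance $R$ costs an overlap factor $e^{-R/\xi}$ and an energy $\Delta_R\simeq\Delta_\xi\xi/R$, where $\Delta_\xi$ is the level spacing within a localization length $\xi$. Optimizing over $R$ gives Mott's law, $\ln\tau\simeq2(\Delta_\xi/T)^{1/2}$ [2].

In a disordered wire or superfluid the phonons are localized too, with a length $\ell_\omega=\omega^{-\alpha}$ in microscopic units. Weak disorder gives $\alpha=2$, and strong disorder lowers $\alpha$ towards 1 [3]. Banerjee and Altman [4] observed that such a bath is too discrete for a one-phonon hop. They argued that a process with about $\ln(1/T)$ phonons restores hopping, at the rate

$$
\tau^{-1}\sim \tilde T^{\frac{\alpha}{4\ln\alpha}\ln(1/\tilde T)}\,e^{-2/\sqrt{\tilde T}},\qquad \tilde T=T/\Delta_\xi . \tag{1}
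$$

Here we solve the polaron problem behind Eq. (1) to leading exponential order, keeping the weight of every multiphonon line. The suppression turns out to be much stronger than a prefactor.

Related work has addressed the stability of marginally localized fermions [5], hopping assisted by spin excitations [6], and localized particles in other bosonic baths [7]. To our knowledge none of it revises the exponential in Eq. (1). The distinction between typical and averaged environments, which matters below, has been studied for spin and fermion systems [8,9]. Our methods adapt the self-consistent criterion of localization theory [10], fractional moments [11], and the second-moment analysis of random subset sums [12]. The idea of matching energies with successively softer phonons comes from Ref. [4].

We begin with a heuristic account of the two effects responsible for the result. Write $L=\ln(1/T)$, and let the squared displacement of a mode that overlaps the electron scale as $\omega^b$.

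The first effect concerns the supply of energy. About $T^{1-\alpha}$ modes near the frequency $vT$ overlap the electron, and a fraction $e^{-v}$ of them is occupied. At the Mott energy, $v\sim T^{-1/2}$, typically none is occupied. Since harmonic phonons conserve their occupations, waiting does not help. The thermally averaged rate is therefore dominated by exponentially rare configurations.

A typical electron must instead collect roughly $T^{-1/2}$ phonons. That many are available only up to $v\simeq(\alpha-\frac32)L$, and each costs a factor $T^b$. The Boltzmann factor is thus replaced by $e^{-\kappa\Delta_R/T}$, with $\kappa=b/(\alpha-\frac32)$. For $\alpha<3/2$, the entire thermal energy $T^{2-\alpha}$ within $\ell_T$ falls short of the Mott energy. The electron must then draw on the tails of distant modes, which changes the exponent.

The second effect concerns energy conservation. A phonon with frequency close to the current mismatch $\delta$ reduces that mismatch by a factor $\delta^{\alpha-1}$. It also reduces the amplitude by a factor $\sqrt T\,\delta^{(b-1)/2}$, so it helps only if $b<2\alpha-1$. Equation (1) omits this cost. It compares a rate dominated by hard phonons with a level spacing dominated by very soft ones.

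We now make these statements precise. After the polaron transformation, escape from the state $|0\rangle$ is described by

$$
\mathcal H=\sum_\mu\omega_\mu a_\mu^\dagger a_\mu+\sum_{R\ge1}\Big[\Delta_R|R\rangle\langle R|+t\,e^{-R/2\xi}\big(D\,|R\rangle\langle0|+{\rm h.c.}\big)\Big], \tag{2}
$$

where $D=\exp\sum_\mu\lambda_\mu(a_\mu^\dagger-a_\mu)$. As in Ref. [4], one bath operator serves all hops, the phonon density of states is constant, and the modes have exponential envelopes. We take the frequencies and centers $(\omega_\mu,R_\mu)$ to form a Poisson process of unit density on $(0,1]\times\mathbb R$, and set

$$
x_\mu\equiv\lambda_\mu^2=g^2\omega_\mu^{\,b}\,e^{-y_\mu},\qquad y_\mu=|R_\mu|/\ell_{\omega_\mu},\qquad 0<g\le1 . \tag{3}
$$

The offsets $\Delta_R$ are independent and uniform in $[W/(R+1),W/R]$, with $W=\Delta_\xi\xi$. This randomness excludes fine tuning.

We treat $b$ as a parameter. Its physical values follow by power counting. The coupling to the strain scales as $(\omega/\ell_\omega)^{1/2}$, and $\omega\lambda$ is the difference of this coupling between two sites. With random springs the two strains differ by a factor of order one, so $b=\alpha-1$. We call this the generic coupling. If the leading terms cancel, a gradient gives $b=\alpha+1$. The spectral density used in Ref. [4], $\sum_\mu x_\mu\delta(\omega-\omega_\mu)\propto\omega^{\alpha-1}$, corresponds to $b=2\alpha-1$. The last two values coincide at weak disorder.

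Let $P(dE)$ be the distribution of the energy that the phonons give up under $D$. In the *frozen* case, $P$ is evaluated in one Fock state $\{n_\mu\}$ drawn from the Gibbs ensemble. In the *averaged* case, $P$ is first averaged over that ensemble, as in Ref. [4]. If the hopping is switched on over a time $1/\gamma$, the lowest-order escape probability is

$$
p(\gamma)=t^2\sum_R e^{-R/\xi}\int\frac{P(dE)}{(\Delta_R-E)^2+\gamma^2}. \tag{4}
$$

We define the lifetime by $p(1/\tau)=1$, and set $\tau=\infty$ if $p(0)\le1$. This is the golden rule with a self-consistent linewidth. For smooth $P$ it returns the golden-rule rate $\Gamma$, up to a constant factor. For equally strong lines with spacing much larger than $\Gamma$, it typically gives $\tau=\infty$. It therefore contains the level-spacing test of Ref. [4] and extends it to lines of unequal weight. So that virtual admixtures are not counted as decay, we fix $t>0$ with

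$$
t^2\sum_R(R+2)^4e^{-R/\xi}\le W^2/2 . \tag{5}
$$

The cost of the optimal hop is measured by an action $S$. In the averaged case it takes Mott's value, $S=2(\Delta_\xi/T)^{1/2}$. In the frozen case,

$$
S=\begin{cases}
2\,(\kappa\Delta_\xi/T)^{1/2}, & \frac32\le\alpha\le2,\\[4pt]
\frac32\,(\Delta_\xi^2/2A)^{1/3}\;T^{-(1-\alpha/3)}, & 1<\alpha<\frac32,
\end{cases} \tag{6}
$$

where

$$
\kappa=\frac{bL}{v_0},\qquad v_0=(\alpha-\tfrac32)L+\tfrac32\ln L,\qquad A=\int_0^\infty\frac{v^{2-\alpha}\,dv}{e^v-1}. \tag{7}
$$

**Theorem.** *Let $1<\alpha\le2$ and $b\ge\alpha-1$. In both the frozen and the averaged case, the following hold with probability tending to one as $T\to0$.*

*(i) If $b<2\alpha-1$, then*

$$
\ln\tau=[z+o(1)]\,S,\qquad z=\max\Big\{1,\ \frac{\alpha-1}{2\alpha-1-b}\Big\}. \tag{8}
$$

*(ii) If $b=2\alpha-1$, there are constants $c,C>0$ such that*

$$
c\,S^2/\sqrt T\le\ln\tau\le C\,S^2/\sqrt T . \tag{9}
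$$

*(iii) If $b>2\alpha-1$, then $\tau=\infty$.*

The proof is in the Supplementary Material. A fractional moment of Eq. (4) controls all phonon orders at once and bounds $\tau$ from below. An explicit resonant process bounds it from above.

For the generic coupling, $z=1$. A typical phonon configuration then multiplies the Mott temperature by $(2\alpha-2)/(2\alpha-3)$ when $\alpha>3/2$. At weak disorder,

$$
\ln\tau\simeq2\sqrt{2\Delta_\xi/T}, \tag{10}
$$

independently of $g$. At $\alpha=3/2$ the enhancement grows as $L/\ln L$. For smaller $\alpha$, the hopping exponent rises continuously from $1/2$ towards $2/3$.

For the coupling and thermal averaging of Ref. [4], part (ii) replaces Eq. (1) by $\ln\tau\asymp T^{-3/2}$, for every $1<\alpha\le2$. The electron does escape, as concluded there, but more slowly than any Arrhenius law. Mott's exponential survives unchanged only if the occupations are averaged and $b\le\alpha$.

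We expect neither effect in a weakly disordered two-dimensional solid, although this is only an estimate. There $\ell_\omega\sim e^{1/\omega^2}$ [3], so the number of modes at the Mott energy is of order $\exp(cT^{-4/3})$. This outweighs the Boltzmann and overlap factors, which are of order $\exp(-CT^{-1/3})$.

In summary, marginal localization limits both the energy that phonons can deliver and the precision with which they can deliver it. Either limitation can change the exponential in the VRH law.

The theorem concerns the model (2), (3) and the local lifetime defined by Eq. (4). Like the polaron derivation of Eq. (1), it is of lowest order in $t$ and assumes harmonic phonons. Anharmonicity, other electrons and higher orders in $t$ can redistribute energy among the modes, and may cut off these long lifetimes. In particular, part (iii) does not prove many-body localization. Locating that cutoff remains open.

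## Supplementary Material

We write "w.h.p." for "with probability tending to one as $T\to0$". Constants $c,C$ do not depend on $T$. The symbol $\mathbb E$ denotes the average over modes and occupations. The modes have intensity $2\omega^{-\alpha}d\omega\,dy$. The mean and variance of a sum $\sum_\mu f_\mu$ are the integrals of $f$ and $f^2$ against this intensity, averaged over $n$. We often use $\bar n=(e^{\omega/T}-1)^{-1}\le T/\omega$ and $cT^{-1/2}\le S\le CT^{-2/3}$.

### 1. Franck–Condon weights

Let $w(j)=|\langle n-j|e^{\lambda(a^\dagger-a)}|n\rangle|^2$ be the probability of absorbing $j$ quanta from one mode. For $0\le j\le n$ [13],

$$
w(j)=e^{-x}x^j\frac{(n-j)!}{n!}\big[\mathcal L^{(j)}_{n-j}(x)\big]^2 ,
$$

and the emission weight $w(-j)$ follows by replacing $n$ with $n+j$. The Laguerre polynomials obey $|\mathcal L_m^{(j)}(x)|\le\binom{m+j}{j}e^{x/2}$ for $x\ge0$ [14]. For $mx\le1$ their series alternates with decreasing terms, so $\mathcal L_m^{(j)}(x)\ge\binom{m+j}{j}(1-mx)$. Hence

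$$
e^{-(4n+1)x}\,\hat w\le w\le\hat w,\qquad \hat w(j)=\binom nj\frac{x^j}{j!},\quad \hat w(-j)=\binom{n+j}{j}\frac{x^j}{j!}. \tag{S1}
$$

The upper bound always holds, and the lower bound holds for $nx\le\frac12$. Normal ordering gives

$$
\sum_jw(j)e^{uj}=e^{-x(1-e^{-u})}\mathcal L_n\!\big(-4x\sinh^2\tfrac u2\big)\le\big(1+4x\sinh^2\tfrac u2\big)^n , \tag{S2}
$$

where the inequality holds for $u\ge0$.

The variable $j$ has mean $-x$ and variance $(2n+1)x$. The series of independent terms $E=\sum_\mu\omega_\mu j_\mu$ therefore converges, and $P$ is its law. If $b>\alpha$, then $\sum_\mu(n_\mu+1)x_\mu<\infty$. In that case only finitely many $j_\mu$ are nonzero, and $P$ is a sum of lines with weights $\prod_\mu w_\mu(j_\mu)$.

The thermal average of the generating function in (S2) is

$$
\exp\big[\bar nx(e^u-1)+(\bar n+1)x(e^{-u}-1)\big]. \tag{S3}
$$

Thus $j$ becomes a difference of two independent Poisson variables. Its mean and variance, and the lower bounds (S1) for $j=0,\pm1$, hold with $\bar n$ in place of $n$. We make this replacement throughout in the averaged case.

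### 2. Energy available from the bath

Define

$$
Z_s(\theta)=\prod_\mu\sum_jw_\mu(j)^s\,e^{s\theta\omega_\mu j}.
$$

We allow $s=1$. If $b>\alpha$, we also allow $\max(s_c,\frac14)<s<1$, where $s_c=(\alpha-1)/(b-1)$. In all cases $sb\ge\alpha-1$. Set $Q_1=0$, and for $s<1$ set

$$
Q_s=C\sum_\mu\big\{[(n_\mu+1)x_\mu]^s+(n_\mu+1)x_\mu\big\}.
$$

By Jensen's inequality, the first term has mean at most $C\int_0^1\omega^{sb-\alpha}[1+(T/\omega)^s]\,d\omega$. The first and second powers of $(n+1)x$ have bounded integrals, because $b>\alpha$. Hence

$$
\mathbb E\,Q_s\le C+\frac{CT^s}{s-s_c},\qquad {\rm Var}\,Q_s\le C\quad\text{for } s\ge\tfrac12 . \tag{S4}
$$

**Lemma 1.** *For every $\delta>0$ there is a $\theta\asymp S^2$ such that, for any allowed $s$ (which may depend on $T$), w.h.p.*

$$
\ln Z_s(\theta)\le2s\sqrt{\theta\Delta_\xi}-s(1-\delta)S+Q_s . \tag{S5}
$$

*Proof.* The function $F_s(v)=\sum_{j\ge0}(v^j/j!)^s$ satisfies $\ln F_s(v)\le C(v^s+v)$. For $v\le1$ this follows from $v^{js}\le v^s$ for $j\ge1$. For $v>1$ it follows from $v^j/j!\le2^{-j}e^{2v}$.

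In the averaged case take $\theta=1/T$. Equation (S3) gives $Z_1=1$. For $s<1$, subadditivity of the $s$-th power bounds each factor of $Z_s$ by $F_s((\bar n+1)x)^2$. This proves (S5).

In the frozen case put $u=\theta\omega$ and

$$
\Lambda=\sum_{\mu:\,u_\mu>1}n_\mu\ln\big[1+(x_\mu e^{u_\mu})^s\big].
$$

For $s=1$, Eq. (S2) gives $\ln Z_1\le\Lambda+2\sum_{u\le1}nxu^2$. The last sum has mean at most $CT\theta=o(S)$.

For $s<1$ we use (S1). The terms with $j\ge0$ sum to at most $[1+(xe^u)^s]^n$, and also to at most $F_s(nxe^u)$. We use the first bound for $u>1$ and the second for $u\le1$. Including emission multiplies either bound by at most $F_s((n+1)x)$. Thus $\ln Z_s\le\Lambda+Q_s$.

It remains to estimate $\Lambda$. Let $h=\theta\omega+\ln(g^2\omega^b)$ and $h_+=\max(h,0)$. Integrating over $y$, with $\ln(1+e^v)\le v_++e^{-|v|}$, gives

$$
\mathbb E\Lambda\le\int_{1/\theta}^1d\omega\,\bar n\,\omega^{-\alpha}\big[s\,h_+^2+C\min(1,e^{sh})\big]. \tag{S6}
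$$

*Case $\alpha\ge3/2$.* For small $\epsilon>0$ let $v_*=(1+\epsilon)v_0$, $K=(1-\epsilon)bL/v_*$ and $\theta=K/T$. Then $c\le K\le CL$. Write $\omega=vT$. The range $v>v_*$ contributes at most

$$
CK^2T^{1-\alpha}v_*e^{-v_*}=CK^2T^{-1/2}L^{-3/2}v_*e^{-\epsilon v_0}=o(S).
$$

For $v\le v_*$ we have $h<0$. This range contributes at most

$$
L^CT^{1-\alpha}\max_{0\le v\le v_*}e^{-v+s(Kv-bL)}\le L^C\big(1+T^{-1/2+s\epsilon b}\big)=o(S),
$$

since the maximum lies at an endpoint and $sb\ge\alpha-1$. Markov's inequality gives $\Lambda=o(S)$ w.h.p. Finally, $2\sqrt{\theta\Delta_\xi}=S\sqrt{(1-\epsilon)/(1+\epsilon)}$, which proves (S5) for small $\epsilon$.

*Case $\alpha<3/2$.* Choose $\theta$ so that $2\sqrt{\theta\Delta_\xi}=4S/3$. Then $A\theta^2T^{3-\alpha}=S/3$, and $\theta T\asymp T^{2\alpha/3-1}\to\infty$. Using $h\le\theta\omega$ in (S6),

$$
\mathbb E\Lambda\le sS/3+CT\theta^\alpha=sS/3+o(S).
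$$

The variance is at most $C\int\bar n(2\bar n+1)\,\omega^{-\alpha}(\theta\omega)^3d\omega\le C\theta^3T^{4-\alpha}=o(S^2)$. Chebyshev's inequality gives (S5). ∎

### 3. Lower bound on the lifetime: Fractional-moment calculation

By Eq. (5), the energies $E<W/(R+2)$ contribute at most $\frac12$ to $p(\gamma)$. Call the remainder $p_1$. We average $p_1^s$ over the offsets at fixed phonons. For $s<1$ we first apply $(\sum a_i)^s\le\sum a_i^s$ to the lines.

The density of $\Delta_R$ is $R(R+1)/W$. The integral of $[(\Delta_R-E)^2+\gamma^2]^{-s}$ over its range is at most $CB_s$, where

$$
B_s=\frac{\gamma^{1-2s}}{2s-1}\quad(s>\tfrac12),\qquad B_s=\frac1{1-2s}\quad(s<\tfrac12).
$$

We bound the indicator of $E\ge W/(R+2)$ by $e^{s\theta[E-W/(R+2)]}$. Markov's inequality then gives

$$
\Pr\nolimits_\Delta[p(\gamma)\ge1]\le CB_sZ_s(\theta)\sum_RR(R+1)\,e^{-s[R/\xi+\theta W/(R+2)]}.
$$

The sum is at most $C\theta^{3/2}e^{-2s\sqrt{\theta\Delta_\xi}}$. By Lemma 1, w.h.p. over the phonons,

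$$
\Pr\nolimits_\Delta[p(\gamma)\ge1]\le CS^3B_s\,e^{-s(1-\delta)S+Q_s}. \tag{S7}
$$

For fixed $s$, Eq. (S4) shows that $Q_s=o(S)$ w.h.p.

(i) For fixed $s>\frac12$, Eq. (S7) gives $\ln\tau\ge(1-2\delta)\,sS/(2s-1)$ w.h.p. Take $s=1$ if $b\le\alpha$. Otherwise let $s$ decrease to $s_c$, and note that $s_c/(2s_c-1)=z$.

(ii) Here $s_c=\frac12$. Take $s=\frac12+\eta$ with $\eta=C_0\sqrt T/S$. For large $C_0$, Eq. (S4) gives $Q_s\le S/8$ w.h.p. With $\delta=\frac14$ and $\ln(1/\gamma)=S/(16\eta)$, the bound (S7) tends to zero. Hence $\ln\tau\ge cS^2/\sqrt T$.

(iii) Here $s_c<\frac12$, so we may fix $s<\frac12$ and set $\gamma=0$. Then $p(0)<1$ w.h.p., which proves part (iii).

### 4. Upper bound on the lifetime: Construction of a resonance

Let $b\le2\alpha-1$. All terms in Eq. (4) are positive, so we may keep one hop and a subset of the final states. Take $R=\lceil2\xi S/3\rceil$ in the frozen case with $\alpha<3/2$, and $R=\lceil\xi S/2\rceil$ otherwise. Condition on $\Delta=\Delta_R$. Fix a small $\epsilon>0$ and set $\Omega=e^{-L^2}$. We divide the modes into four disjoint classes. In the averaged case, all conditions on occupations are dropped.

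*Reservoir.* These modes supply an energy $E_0$ between $(1+\epsilon)\Delta$ and $(1+3\epsilon)\Delta$. We estimate their cost, $-\sum\ln\hat w$, in each case.

- **Averaged.** Absorb one phonon in this energy range with $y\le1$. The mean number of candidates is of order $\Delta^{1-\alpha}\to\infty$. The cost is $[1+O(\epsilon)]\Delta/T=[1+O(\epsilon)]S/2$.

- **Frozen, $\alpha\ge3/2$.** Let $v_-=(1-\epsilon)v_0$. Absorb one phonon from each of $N=\lceil(1+\epsilon)\Delta/(v_-T)\rceil$ occupied modes with $v_-\le\omega/T\le v_-+1$ and $y\le\epsilon L$. The mean number of such modes is at least $c(TL)^{-1/2}v_0^{-\alpha}e^{\epsilon v_0}$. This far exceeds $N\asymp(TLv_0)^{-1/2}$, so they exist w.h.p. The cost is at most $N[(b+\epsilon)L+C]=[1+O(\epsilon)]S/2$.

- **Frozen, $\alpha<3/2$.** Empty all occupied modes with $\epsilon\le\omega/T\le1/\epsilon$ and $y\le\vartheta\omega$. Let $A_\epsilon$ be the integral in Eq. (7) restricted to this range, and fix $\vartheta$ by $2\vartheta A_\epsilon T^{3-\alpha}=(1+2\epsilon)\Delta$. The number of these modes is of order $T^{-\alpha/3}$. The law of large numbers gives $\sum n\omega\simeq(1+2\epsilon)\Delta$ and $\sum ny\simeq\vartheta^2A_\epsilon T^{3-\alpha}$. Each mode costs $-\ln(x^n/n!)\le ny+CnL+n^2$. The last two terms add up to $o(S)$, so the total is at most $(1+2\epsilon)^2(A/A_\epsilon)S/3+o(S)$.

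In each case $R/\xi$ plus the cost is at most $(1+\delta)S$, where $\delta\to0$ as $\epsilon\to0$.

*Ladder.* Choose one mode with frequency $\nu_i\in[2^{i/2}\Omega,2^{(i+1)/2}\Omega)$ for $i=0,1,\dots$, up to the first $i$ with $2^{i/2}\Omega\ge\Delta$. Require $2L^2\le y\le2L^2+1$ and $n<\epsilon T/\omega$. The last condition has probability at least $1-e^{-\epsilon}$ and excludes reservoir modes. Each of the $O(L^2)$ intervals has on average at least $c\Delta^{1-\alpha}$ candidates, so the ladder exists w.h.p.

Since $\nu_{i+1}<2\nu_i$, greedy emission from the top down removes any surplus in $[0,\Delta]$, up to a remainder in $[0,2\Omega)$. It uses each mode at most once. Every emission has weight at least $c\,\Omega^{b+2}$, so the total cost is $O(L^4)=o(S)$.

*Soft modes.* Let $\bar b=\max(b,\alpha)$. Consider the modes with

$$
\Omega\le\omega<2\Omega,\qquad T/\Omega\le n\le2T/\Omega,\qquad 0\le y-(\bar b-b)L^2\le1 . \tag{S8}
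$$

They have $nx\asymp T\Omega^{\bar b-1}$, and their frequency density is at least $c\,\Omega^{-\alpha}$. By independent thinning we extract a Poisson process with uniform frequency density and mean size $2c_0\Omega^{1-\alpha}$. It is independent of all other modes, and w.h.p. it has between $M_0=\lfloor c_0\Omega^{1-\alpha}\rfloor$ and $4M_0$ points. Form $k$ groups of $M=\lfloor M_0/k\rfloor$ modes each. We absorb one phonon from each group and leave the other soft modes unchanged. The factors $e^{-(4n+1)x}$ in (S1) multiply to at least $e^{-CT}$.

*Spectators.* All remaining modes with $\omega\ge\epsilon T$ are left unchanged. Summing over every mode in that frequency range,

$$
\mathbb E\sum(nx)^2\le CT^{2b+1-\alpha}\to0,\qquad \mathbb E\sum(4n+1)x\le CL .
$$

So w.h.p. the lower bound (S1) applies to these modes and to the reservoir, at an additional cost $o(S)$.

The remaining modes with $\omega<\epsilon T$ are unrestricted, and supply an energy $Y$. The absolute mean and the variance of $Y$ have disorder averages $O(T)$ and $O(T^2)$. Hence w.h.p. the range $|Y|\le TL$ carries weight at least $\frac34$. Note that $TL\ll\Delta$.

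Below we take $k\le S$. For each $Y$ in this range, the ladder then removes the surplus $E_0+Y+\frac32k\Omega-\Delta$. The soft modes are left to supply an energy $E_*(Y)$ within $2\Omega$ of $\frac32k\Omega$. All factors so far, including $t^2e^{-R/\xi}$, multiply to at least $e^{-(1+2\delta)S}$. Each absorbed soft phonon contributes a further factor $nx\ge w_0\equiv cT\Omega^{\bar b-1}$.

**Lemma 2.** *Take $k\gg1$ groups of $M$ independent frequencies, uniform in $[\Omega,2\Omega]$. Let $\mathcal A$ be a fixed set of measure $|\mathcal A|\ge M^{-k}$, lying within $5\Omega$ of $\frac32k\Omega$. Then some sum of one frequency per group lies in $\mathcal A$, except with probability at most $C(\Omega\sqrt k+k^{3/2}/M)$.*

*Proof.* By the local central limit theorem, a given sum lies in $\mathcal A$ with probability $q\ge c|\mathcal A|/(\Omega\sqrt k)$. Sums with no common term are independent. At most $kM^{2k-1}$ ordered pairs of distinct sums share a term. For such a pair, condition on everything except one frequency that occurs only in the second sum. This bounds the joint probability by $q|\mathcal A|/\Omega$. The number of successful sums therefore has relative variance at most $1/(M^kq)+k|\mathcal A|/(M\Omega q)$. Chebyshev's inequality completes the proof. ∎

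The lemma holds uniformly in $Y$. By Fubini's theorem and Markov's inequality, the values of $Y$ for which it fails carry weight below $\frac14$ w.h.p. The successful values thus carry weight at least $\frac12$.

For $b<2\alpha-1$, take $\gamma=M^{-k}$ and $\mathcal A=[E_*-\gamma,E_*+\gamma]$. Then

$$
p(\gamma)\ge\tfrac14\,e^{-(1+2\delta)S}\,(w_0M^2)^k . \tag{S9}
$$

We have $\ln M=(\alpha-1)L^2+O(L)$ and $\ln(w_0M^2)=(2\alpha-1-\bar b)L^2+O(L)$. The choice

$$
k=\Big\lceil\frac{(1+3\delta)S}{(2\alpha-1-\bar b)L^2}\Big\rceil
$$

makes $p(\gamma)>1$. Hence $\ln\tau\le k\ln M\le(1+4\delta)zS$. Together with Sec. 3, this proves part (i).

### 5. Upper bound on the lifetime: Threshold coupling

At $b=2\alpha-1$ a single octave of soft modes gives no gain, so we combine many. Keep the construction of Sec. 4, with $k=\lceil S/L\rceil$. Since $w_0M^2\ge cT/k^2$, the hopping amplitude including these $k$ phonons is at least $e^{-CS}M^{-k}$. This exceeds

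$$
V_0=2^{1-J}M^{-k},\qquad J=\lceil C_1S\rceil,
$$

if $C_1$ is large.

Before defining $Y$, we also set aside modes in the lower octaves $\Omega_i=2^{-i}\Omega$, for $1\le i\le mJ$. They are selected and thinned as in (S8), with $\Omega_i$ in place of $\Omega$. Let $M_i=\lfloor c_0\Omega_i^{1-\alpha}\rfloor$. Since $\sum_iM_i^{-1}\to0$, w.h.p. every octave contains between $M_i$ and $4M_i$ of them. We use $M_i$ and leave the rest unchanged. The factors $e^{-(4n+1)x}$ again multiply to at least $e^{-CT}$.

A mode in octave $i$ has $\sqrt{nx}\ge c\sqrt T/M_i$. With $m=\lceil C_2/\sqrt T\rceil$ and $C_2$ large, this is at least $\beta_\mu\equiv2/(mM_i)$. Divide the octaves into $J$ blocks of $m$ consecutive ones, so that $\sum\beta_\mu=2$ in each block.

A selection $\sigma$ of one mode per block supplies an energy $E_\sigma\le2\Omega$. The total hopping amplitude is at least $V_\sigma=V_0\prod_{\mu\in\sigma}\beta_\mu$. Let $I_\sigma$ be the interval of length $V_\sigma$ centered at $E_\sigma$. These lengths add up to $2M^{-k}$.

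We next show that the intervals barely overlap. The numbers $\prod_{\mu\in\sigma}(\beta_\mu/2)$ form a product probability measure. Under it, two independent selections agree in block $l$ with probability at most $\max\beta_\mu/2\le2^{-(\alpha-1)m(l-1)}$. If $\sigma$ and $\sigma'$ first differ in block $l$, then $E_\sigma-E_{\sigma'}$ has density at most $2^{lm}/\Omega$. Therefore

$$
\mathbb E\sum_{\sigma\ne\sigma'}|I_\sigma\cap I_{\sigma'}|\le\frac{4M^{-2k}}{\Omega}\sum_{l\ge1}2^{m[l-(\alpha-1)(l-1)(l-2)/2]}\le\frac{M^{-2k}e^{Cm}}{\Omega}. \tag{S10}
$$

This is $o(M^{-k})$, because $k\ln M\asymp SL$ while $m+L^2\le CS$. So w.h.p. the union of the intervals has measure at least $M^{-k}$.

Apply Lemma 2 with $\mathcal A=E_*(Y)-\bigcup_\sigma I_\sigma$. For values of $Y$ of total weight at least $\frac12$, there is then a process with amplitude at least $V_\sigma$ and detuning at most $V_\sigma/2$. This gives $p(\gamma)\ge1$ at $\gamma=\frac12\min_\sigma V_\sigma$. Consequently

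$$
\ln\tau\le C\big[SL+J(L^2+mJ)\big]\le CS^2/\sqrt T .
$$

Together with Sec. 3, this proves part (ii). ∎

### References

[1] I. V. Gornyi, A. D. Mirlin and D. G. Polyakov, Phys. Rev. Lett. **95**, 206603 (2005); D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] N. F. Mott, J. Non-Cryst. Solids **1**, 1 (1968).

[3] S. John, H. Sompolinsky and M. J. Stephen, Phys. Rev. B **27**, 5592 (1983); V. Gurarie, G. Refael and J. T. Chalker, Phys. Rev. Lett. **101**, 170407 (2008).

[4] S. Banerjee and E. Altman, Phys. Rev. Lett. **116**, 116601 (2016), arXiv:1511.03676.

[5] R. Nandkishore and A. C. Potter, Phys. Rev. B **90**, 195115 (2014).

[6] S. A. Parameswaran and S. Gopalakrishnan, Phys. Rev. B **95**, 024201 (2017).

[7] J. Bonča, S. A. Trugman and M. Mierzejewski, Phys. Rev. B **97**, 174202 (2018); P. Prelovšek, J. Bonča and M. Mierzejewski, arXiv:1810.01593.

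[8] V. Ros and M. Müller, arXiv:2103.06806.

[9] S. Gopalakrishnan and R. Nandkishore, arXiv:1405.1036.

[10] P. W. Anderson, Phys. Rev. **109**, 1492 (1958); R. Abou-Chacra, P. W. Anderson and D. J. Thouless, J. Phys. C **6**, 1734 (1973).

[11] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[12] N. Karmarkar, R. M. Karp, G. S. Lueker and A. M. Odlyzko, J. Appl. Probab. **23**, 626 (1986).

[13] K. E. Cahill and R. J. Glauber, Phys. Rev. **177**, 1857 (1969).

[14] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, Eq. 22.14.13.
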